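\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[margin=3.4cm]{geometry}

\titleformat{\section}[block]{\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection.}{1em}{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}_{r,n}}
\newcommand{\E}{\mathcal{E}_n}
\newcommand{\Ea}{\mathcal{E}_n^{\alpha}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}_n}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bka}{{\boldsymbol\kappa}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathfrak{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\es}{\mathsf{S}}
\newcommand{\et}{\mathsf{T}}
\newcommand{\std}{\operatorname{Std}}
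\newcommand{\inc}{\operatorname{Inc}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{propos}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\title{\bfseries\normalsize A short proof of the cell structures for the Yokonuma-Hecke algebra\\ and the algebra of braids and ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof that the bases of Espinoza and Ryom-Hansen for the Yokonuma-Hecke algebra $\Y$ and for the algebra of braids and ties $\E$ are cellular, with the original partial orders and over the original ground rings. We cut permutations along the blocks of a set partition and then change to Murphy's basis, once for $\Y$ and twice for $\E$. The decomposition of $\E$ into matrix algebras follows as well.
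\end{abstract}

\noindent
MSC2020: 20C08, 05E10.

\section{Introduction}

This paper is concerned with two relatives of the Iwahori-Hecke algebra of type $A$, the Yokonuma-Hecke algebra $\Y$ and the algebra of braids and ties $\E$. The first goes back to Yokonuma's work on finite Chevalley groups \cite{Y}, and the second was abstracted from it by Aicardi and Juyumaya \cite{AJ1}. Both carry Markov traces and so give rise to link invariants, see \cite{Ju} and \cite{AJ2}.

\medskip
Espinoza and Ryom-Hansen constructed in \cite{ER} explicit bases for both algebras and proved that they are cellular in the sense of \cite{GL}. Their main theorem is the one for $\E$, which holds over $\mathbb{Z}[q,q^{-1}]$. Its proof sets up commutation rules for an auxiliary action on tableaux, analyses certain non-reduced products of generators, and uses these to run a straightening algorithm along a dominance order on pairs of multitableaux. Linear independence is then obtained by counting. Their proof for $\Y$ also uses straightening and counting, together with a faithful tensor representation.

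\medskip
There is by now a second way to see that $\E$ is cellular. It is deduced in \cite{ER} from the cellular basis that $\E$ is a sum of matrix algebras over wreath products of Hecke algebras. Marin \cite{M2} later proved a structure theorem of this kind for general reflection groups, see also \cite{GHM}. Wreath products are in turn cellular, by the theorem of Geetha and Goodman \cite{GG}, which is again proved by straightening, or over a field by the theorem of Green \cite{Gr}. This route passes through two general theorems, and it does not by itself identify the basis of \cite{ER}.

\medskip
Our aim is to prove the two cellularity theorems of \cite{ER} directly, for the same bases, posets and ground rings. They are Theorems \ref{thmY} and \ref{thmE} below. We quote only the monomial bases of the two algebras and the cellularity of Murphy's basis for the Hecke algebra, all of which are also taken as known in \cite{ER}. Beyond these we need no straightening, no order on tableaux, no counting, no tensor space and no wreath products.

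\medskip
The idea is to keep all orderings of the blocks of a set partition until the last step. Restricting a permutation to the blocks gives a tuple of smaller permutations, and so each monomial in $\E$ can be written as a symbol $[I,h,J]$, where $I,J$ are ordered set partitions and $h$ lies in a tensor product of Hecke algebras. The symbols multiply by the rule
\[
[I,h,J]\,[J,h',K]=[I,hh',K].
\]
Letting $h$ run through Murphy's basis gives elements $m_{\s\T}$, indexed by pairs of standard multitableaux. The only linear relations among them say that $m_{\s\T}$ is unchanged when the components of $\s$ and $\T$ are permuted simultaneously. The group permuting components of equal shape acts freely on multitableaux, and a change to Murphy's basis in its group algebra produces exactly the basis of \cite{ER}.

\medskip
Several ingredients are not new. For $\Y$, the above rule is the isomorphism theorem of Lusztig \cite{Lu} and Jacon and Poulain d'Andecy \cite{JP1} in a different notation, and for $\E$ it is a form of the structure theorem of \cite{ER} and \cite{M2}. The idempotents that we use in $\E$ are those of \cite{M1} and \cite{ER}. The view of $\E$ as $\Y$ with unlabelled blocks is present in \cite{JP2}. Our last step is an instance of the inflation argument of K\"onig and Xi \cite{KX}, which Green \cite{Gr} applied to wreath products. We prove what we need of all this. Our contribution is to show that the symbols $[I,h,J]$ reduce the whole proof, including the identification of the basis, to one computation with two cases followed by changes of basis.

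\medskip
Section 2 fixes the notation and states the results that we quote. Section 3 contains the product formula. Section 4 makes the first change of basis, which settles the case of $\Y$. Section 5 makes the second one, and ends with the decomposition of $\E$ into matrix algebras.

\section{Notation and basic results}

In this section we define the two algebras and state the two results on which we rely.

\medskip
Fix positive integers $n$ and $r$, let $\xi:=e^{2\pi\sqrt{-1}/r}$, and set $S:=\mathbb{Z}[q,q^{-1}]$ and $R:=S[\xi,r^{-1}]$. (The Vandermonde determinant that is also inverted in \cite{ER} has square $\pm r^r$, so it is a unit of $R$.) The symmetric group $\Si_n$ acts from the right on $\mathbf{n}:=\{1,\ldots,n\}$, and has simple transpositions $s_i$ and length function $\ell$. Thus $\ell(ws_i)<\ell(w)$ if and only if $iw^{-1}>(i+1)w^{-1}$.

\begin{defi}
Each of the following algebras has generators $g_1,\ldots,g_{n-1}$ subject to the braid relations of type $A$ and to
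\begin{equation}\label{quad}
g_i^2=1+(q-q^{-1})e_ig_i.
\end{equation}
The $R$-algebra $\Y$ has further commuting generators $t_1,\ldots,t_n$, with relations $t_j^r=1$ and $t_jg_i=g_it_{js_i}$, and here $e_i$ stands for $\frac1r\sum_{c=0}^{r-1}t_i^ct_{i+1}^{-c}$. The $S$-algebra $\E$ has further commuting idempotent generators $e_1,\ldots,e_{n-1}$, with relations $g_ie_j=e_jg_i$ for $|i-j|\neq1$ and
\[
e_ig_jg_i=g_jg_ie_j,\qquad e_ie_jg_j=e_ig_je_i=g_je_ie_j\qquad\text{for }|i-j|=1.
\]
\end{defi}

In both algebras $g_i$ commutes with $e_i$ and is invertible, and $g_w$ denotes the product of the $g_i$ along a reduced expression for $w\in\Si_n$. The relations are stable under reversal of words, so both algebras have an anti-involution $*$ that fixes the generators.

\begin{teo}[Juyumaya \cite{Ju}; Ryom-Hansen {\cite[Section 3]{Rh}}]\label{monomial}\mbox{}
\begin{itemize}
\item[(1)] The elements $t_1^{c_1}\cdots t_n^{c_n}g_w$, for $0\le c_i<r$ and $w\in\Si_n$, form an $R$-basis for $\Y$.
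\item[(2)] In $\E$ there are commuting idempotents $e_{ij}=e_{ji}$, for $i\ne j$, such that
\[
e_{i,i+1}=e_i,\qquad e_{ij}g_w=g_we_{iw,jw},\qquad e_{ij}e_{jk}=e_{ij}e_{jk}e_{ik}\quad(i,j,k\text{ distinct}).
\]
For a set partition $A$ of $\mathbf{n}$, let $E_A$ be the product of the $e_{ij}$ with $i<j$ in a common block of $A$. Then the elements $E_Ag_w$ form an $S$-basis for $\E$.
\end{itemize}
\end{teo}

The ground ring in \cite{Rh} has complex coefficients; for part (2) over an arbitrary commutative ring see \cite[Theorem 3.4]{M1}. These sources use the parameter $q^2$ and the generators $(1+(q-1)e_i)g_i$. This change multiplies each $g_w$ by a unit of the commutative subalgebra generated by the $t_i$, respectively the $e_{ij}$, and so does not affect the statement.

\begin{defi}[\cite{GL}]
Let $\A$ be an algebra with an anti-involution $*$. Consider a basis $\{c^\lambda_{st}\}$ for $\A$, where $\lambda$ runs over a finite poset and $s,t$ over a finite set $T(\lambda)$. Let $\A^{>\lambda}$ be the span of the basis elements with upper index greater than $\lambda$. The basis is \emph{cellular} if $(c^\lambda_{st})^*=c^\lambda_{ts}$ and if, for every $a\in\A$,
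\[
c^\lambda_{st}\,a\equiv\sum_{t'\in T(\lambda)}r_{t'}\,c^\lambda_{st'}\pmod{\A^{>\lambda}}
\]
with scalars $r_{t'}$ that do not depend on $s$.
\end{defi}

Let $\beta=(\beta_1,\ldots,\beta_k)$ be a composition of $n$. We identify the Young subgroup $\Si_\beta$ with $\Si_{\beta_1}\times\cdots\times\Si_{\beta_k}$. Its Hecke algebra $\HH_\beta=\HH_{\beta_1}\otimes\cdots\otimes\HH_{\beta_k}$ has basis $\{T_y\mid y\in\Si_\beta\}$ and anti-involution $T_y^*=T_{y^{-1}}$. For a simple transposition $s\in\Si_\beta$, the product $T_yT_s$ is $T_{ys}$ if $\ell(ys)>\ell(y)$, and is $T_{ys}+(q-q^{-1})T_y$ otherwise.

\medskip
A \emph{multipartition} of $n$ is a tuple $\bl=(\lambda^{(1)},\ldots,\lambda^{(k)})$ of partitions of total size $n$, and $\norm{\bl}$ denotes the composition formed by their sizes. We write $\bnu\rhd\bl$ if $\norm{\bnu}=\norm{\bl}$, $\bnu\neq\bl$ and each $\nu^{(p)}$ dominates $\lambda^{(p)}$. Let $\std(\bl)$ be the set of standard multitableaux $\T=(\T^{(1)},\ldots,\T^{(k)})$ of shape $\bl$, that is, the bijective fillings of the $k$ Young diagrams by $\mathbf{n}$ that increase along rows and down columns. Let $\T^\bl$ be obtained by entering $1,\ldots,n$ row by row, one component after another, and let $\Si_\bl$ be its row stabilizer. Define $d(\T)\in\Si_n$ by $\T=\T^\bl d(\T)$. We write $\std_0(\bl)$ for the set of $\T\in\std(\bl)$ with $d(\T)\in\Si_{\norm{\bl}}$; in \cite{ER} these are said to be of the initial kind.

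\begin{teo}[Murphy \cite{Mur}, see {\cite[Theorem 3.20]{Mat}}]\label{murphy}
The elements
\[
x_{\s\T}:=T_{d(\s)}^*\Big(\sum_{w\in\Si_\bl}q^{\ell(w)}T_w\Big)T_{d(\T)},\qquad\norm{\bl}=\beta,\quad\s,\T\in\std_0(\bl),
\]
form a cellular basis for $\HH_\beta$ over $S$, with respect to $\rhd$. In particular, setting $q=1$, the elements
\[
z_{\bu\bv}:=d(\bu)^{-1}\Big(\sum_{\sigma\in\Si_\bmu}\sigma\Big)d(\bv),\qquad\norm{\bmu}=\beta,\quad\bu,\bv\in\std_0(\bmu),
\]
form a cellular basis for $\mathbb{Z}\Si_\beta$, and hence for $S\Si_\beta$, where $\sigma^*=\sigma^{-1}$.
\end{teo}

The references treat $k=1$, with the basis elements rescaled by $q^{\ell(d(\s))+\ell(d(\T))}$. For general $k$, the element $x_{\s\T}$ is the tensor product of the Murphy elements of the components, and the multiplication rule follows by expanding in each factor.

\section{A product formula}

In this section we treat the two algebras together. We let $\A$ denote either of them, and take all Hecke algebras over the ground ring of $\A$.

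\medskip
A \emph{frame} is a tuple $I=(I_1,\ldots,I_k)$ of disjoint sets, its \emph{blocks}, with union $\mathbf{n}$. We put $\norm{I}:=(|I_1|,\ldots,|I_k|)$ and $Iw:=(I_1w,\ldots,I_kw)$ for $w\in\Si_n$. The two cases differ in the following conventions.
\begin{itemize}
\item For $\Y$ we require $k=r$ and allow empty blocks. The only \emph{reordering} is the identity of $\Si_k$.
\item For $\E$ we allow any $k$ and require nonempty blocks. Every $\sigma\in\Si_k$ is a \emph{reordering}.
\end{itemize}
The components of a multipartition of $n$ are subject to the same requirements as the blocks of a frame. Reorderings act from the left on $k$-tuples of any kind by
\[
\sigma(X_1,\ldots,X_k):=(X_{1\sigma},\ldots,X_{k\sigma}).
\]
The action on frames is free, and hence so is the action on multitableaux. On pure tensors the same rule defines algebra isomorphisms $\HH_\beta\to\HH_{\sigma\beta}$, which we write $h\mapsto{}^\sigma h$.

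\medskip
Write $i\sim j$ if $i$ and $j$ lie in the same block of the frame $I$, and let $\pi_{ip}:=\frac1r\sum_{c=0}^{r-1}\xi^{-cp}t_i^c$. We define
\[
\be_I:=\prod_{p=1}^r\prod_{i\in I_p}\pi_{ip}\ \in\Y,\qquad\qquad
\be_I:=\prod_{i<j,\ i\sim j}e_{ij}\prod_{i<j,\ i\not\sim j}(1-e_{ij})\ \in\E.
\]
Clearly $\be_{\sigma I}=\be_I$. Let $\mathcal{F}$ be any set of representatives for the frames up to reordering.

\begin{lem}\label{idem}
The following statements hold in $\A$.
\begin{itemize}
\item[(1)] The $\be_I$, for $I\in\mathcal{F}$, are orthogonal idempotents with sum $1$, and the elements $\be_Ig_w$, for $I\in\mathcal{F}$ and $w\in\Si_n$, form a basis.
\item[(2)] $\be_Ie_i=\be_I$ if $i\sim i+1$, and $\be_Ie_i=0$ otherwise.
\item[(3)] $\be_Ig_w=g_w\be_{Iw}$ and $\be_I^*=\be_I$.
\end{itemize}
\end{lem}

\begin{proof}
In $\Y$, the $\be_I$ are the character idempotents of the group $\langle t_1,\ldots,t_n\rangle\cong(\mathbb{Z}/r\mathbb{Z})^n$. They form a basis for its group algebra over $R$, and $t_i\be_I=\xi^p\be_I$ for $i\in I_p$. Together with Theorem \ref{monomial} this gives (1) and (2), and (3) is immediate from the relations.

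In $\E$, expand $1=\prod_{i<j}\big(e_{ij}+(1-e_{ij})\big)$ as a sum of orthogonal idempotents, one for each graph on $\mathbf{n}$. Since $e_{ij}e_{jk}(1-e_{ik})=0$, only the graphs of equivalence relations contribute, and these give the $\be_I$. Moreover, $E_A$ is the sum of those $\be_I$, $I\in\mathcal{F}$, whose blocks are unions of blocks of $A$. This change of elements is unitriangular, so (1) follows from Theorem \ref{monomial}. Part (2) and the first formula of (3) are clear. Finally, choose $w$ with $1w=i$ and $2w=j$. Applying $*$ to $g_we_{ij}=e_1g_w$ gives $e_{ij}^*g_{w^{-1}}=g_{w^{-1}}e_1=e_{ij}g_{w^{-1}}$, so $e_{ij}^*=e_{ij}$.
\end{proof}

The expansion of $E_A$ in this proof also shows that the $\be_I\in\E$ are the idempotents defined by M\"obius inversion in \cite{ER}.

\medskip
Let $I,J$ be frames with $\norm{I}=\norm{J}=\beta$, and suppose that $Iw=J$. Number the elements of each block in increasing order. The restriction $I_p\to J_p$ of $w$ then becomes a permutation $y_p\in\Si_{\beta_p}$, and we call $y=(y_1,\ldots,y_k)$ the \emph{pattern} of $w$ on $I$. Taking patterns is a bijection from $\{w\mid Iw=J\}$ to $\Si_\beta$.

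\begin{defi}
For $y\in\Si_\beta$, set $[I,T_y,J]:=\be_Ig_w$, where $w$ is the permutation with $Iw=J$ and pattern $y$ on $I$. Define $[I,h,J]$ for all $h\in\HH_\beta$ by linearity.
\end{defi}

This only renames the basis of Lemma \ref{idem}. Hence $h\mapsto[I,h,J]$ is injective and
\begin{equation}\label{sum}
\A=\bigoplus_{I\in\mathcal{F}}\ \bigoplus_{\norm{J}=\norm{I}}[I,\HH_{\norm{I}},J].
\end{equation}
Reordering $I$, $y$ and $J$ simultaneously changes neither $\be_I$ nor $w$. Also, $(\be_Ig_w)^*=\be_Jg_{w^{-1}}$, and $w^{-1}$ has pattern $y^{-1}$ on $J$. Therefore
\begin{equation}\label{sym}
[\sigma I,{}^\sigma h,\sigma J]=[I,h,J],\qquad[I,h,J]^*=[J,h^*,I].
\end{equation}

\begin{propos}\label{product}
We have
\[
[I,h,J]\,[J,h',K]=[I,hh',K],
\]
and $[I,h,J]\,[J',h',K]=0$ if $J'$ is not a reordering of $J$.
\end{propos}

\begin{proof}
By Lemma \ref{idem} we have $[I,h,J]\in\be_I\A\be_J$, which gives the second statement. For the first, let $\beta=\norm{J}$. We claim that for each $v\in\Si_n$ there is an element $\tau\in\HH_\beta$, depending only on $J$ and $v$, such that
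\begin{equation}\label{claim}
[I,h,J]\,g_v=[I,h\tau,Jv]\qquad\text{for all }I\text{ and }h.
\end{equation}
By iteration and linearity it is enough to take $v=s_i$ and $h=T_y$. Write $[I,T_y,J]=\be_Ig_w$. Put $\epsilon:=q-q^{-1}$ if $iw^{-1}>(i+1)w^{-1}$, and $\epsilon:=0$ otherwise. By \eqref{quad} we have $g_wg_i=g_{ws_i}+\epsilon g_we_i$, and so
\begin{equation}\label{step}
[I,T_y,J]\,g_i=\be_Ig_{ws_i}+\epsilon\,g_w\be_Je_i.
\end{equation}

Suppose that $i$ and $i+1$ lie in different blocks of $J$. Then $\be_Je_i=0$. Moreover, $s_i$ is increasing on each block of $J$, so $ws_i$ still has pattern $y$. Thus \eqref{claim} holds with $\tau=1$.

Suppose that $i$ and $i+1$ both lie in $J_p$. They then have consecutive positions $b$ and $b+1$ in that block. Let $s\in\Si_\beta$ be the transposition $s_b$ of the $p$th factor. We have $Js_i=J$, and $ws_i$ has pattern $ys$. The numbers $iw^{-1}$ and $(i+1)w^{-1}$ have positions $by_p^{-1}$ and $(b+1)y_p^{-1}$ in $I_p$, so $\epsilon\ne0$ exactly when $\ell(ys)<\ell(y)$. Hence \eqref{step} equals $[I,T_{ys}+\epsilon T_y,J]=[I,T_yT_s,J]$, and \eqref{claim} holds with $\tau=T_s$.

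This proves the claim. Now we may assume that $h'=T_{y'}$, so that $[J,h',K]=\be_Jg_v$ for some $v$ with $Jv=K$. Taking $I=J$ and $h=1$ in \eqref{claim} gives $[J,h',K]=[J,\tau,K]$, so $\tau=h'$. Then \eqref{claim} is the required formula.
\end{proof}

\begin{exa}
Let $I=(\{1,3\},\{2,4\})$ and $J=(\{3,4\},\{1,2\})$, and let $T$ be the generator of $\HH_2$. Then $[I,T\otimes1,J]=\be_Ig_w$, where $w$ sends $1,2,3,4$ to $4,1,3,2$. Right multiplication by $g_2$ replaces $J$ by $(\{2,4\},\{1,3\})$, whereas right multiplication by $g_3$ replaces $T\otimes1$ by $T^2\otimes1$.
\end{exa}

\section{Cellularity of the Yokonuma-Hecke algebra}

We now insert Murphy's basis into \eqref{sum}. Up to Theorem \ref{thmY}, the algebra $\A$ is still either $\Y$ or $\E$.

\medskip
For $\T\in\std(\bl)$, let $F(\T)$ be the frame whose $p$th block is the set of entries of $\T^{(p)}$. Let $\T_0\in\std_0(\bl)$ be obtained from $\T$ by renumbering the entries of each component in an order preserving way. Then $\T\mapsto(F(\T),\T_0)$ is a bijection
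\begin{equation}\label{bij}
\std(\bl)\longrightarrow\{I\mid\norm{I}=\norm{\bl}\}\times\std_0(\bl).
\end{equation}
Put $I^\bl:=F(\T^\bl)$, $\be_\bl:=\be_{I^\bl}$ and $x_\bl:=\sum_{w\in\Si_\bl}q^{\ell(w)}g_w$. For $\s,\T\in\std(\bl)$ we define
\[
m_{\s\T}:=g_{d(\s)}^*\,\be_\bl\,x_\bl\,g_{d(\T)}\in\A.
\]
The permutation $d(\T)$ takes $I^\bl$ to $F(\T)$ with pattern $d(\T_0)$, so
\begin{equation}\label{half}
\be_\bl\,g_{d(\T)}=[I^\bl,T_{d(\T_0)},F(\T)].
\end{equation}
Similarly, $\be_\bl g_w=[I^\bl,T_w,I^\bl]$ for $w\in\Si_\bl$. Since $m_{\s\T}=(\be_\bl g_{d(\s)})^*(\be_\bl x_\bl)(\be_\bl g_{d(\T)})$, Proposition \ref{product} and \eqref{sym} give
\begin{equation}\label{mst}
m_{\s\T}=[F(\s),x_{\s_0\T_0},F(\T)].
\end{equation}
Let $N_\bl$ be the span of all $m_{\s'\T'}$ with $\s',\T'\in\std(\bnu)$ and $\bnu\rhd\bl$.

\begin{propos}\label{first}
The elements $m_{\s\T}$ have the following properties.
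\begin{itemize}
\item[(1)] $m_{\s\T}^*=m_{\T\s}$, and $m_{\sigma\s,\sigma\T}=m_{\s\T}$ for every reordering $\sigma$.
\item[(2)] Let $\s$ run over any set of representatives for the standard multitableaux up to reordering, and let $\T$ run over all standard multitableaux of the same shape as $\s$. Then the $m_{\s\T}$ form a basis for $\A$.
\item[(3)] For $\T\in\std(\bl)$ and $a\in\A$ there are scalars $r_{\T'}$ such that, for all $\s\in\std(\bl)$,
\[
m_{\s\T}\,a\equiv\sum_{\T'\in\std(\bl)}r_{\T'}\,m_{\s\T'}\pmod{N_\bl}.
\]
\end{itemize}
\end{propos}

\begin{proof}
The element $x_{\s_0\T_0}$ is a pure tensor whose $p$th factor depends only on $\s^{(p)}$ and $\T^{(p)}$. So (1) follows from \eqref{mst} and \eqref{sym}.

By (1), the family in (2) does not depend on the representatives, and we may take them to be the $\s$ with $F(\s)\in\mathcal{F}$. By \eqref{bij} and \eqref{mst}, the family then consists of Murphy's basis in each summand of \eqref{sum}.

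For (3) we may assume that $a=[J,h,K]$. If $J$ is not a reordering of $F(\T)$, then $m_{\s\T}a=0$ for all $\s$. Otherwise we may assume by \eqref{sym} that $J=F(\T)$, and then $m_{\s\T}a=[F(\s),x_{\s_0\T_0}h,K]$. Expanding $x_{\s_0\T_0}h$ by Theorem \ref{murphy}, and translating back by \eqref{bij} and \eqref{mst}, gives (3).
\end{proof}

\begin{teo}\label{thmY}
The elements $m_{\s\T}$, where $\bl$ is an $r$-multipartition of $n$ and $\s,\T\in\std(\bl)$, form a cellular basis for $\Y$ over $R$, with respect to $\rhd$.
\end{teo}

\begin{proof}
For $\Y$ the only reordering is the identity, so this is Proposition \ref{first}.
\end{proof}

\begin{obs}
This is the basis of \cite[Section 4]{ER}. In place of $\be_\bl$, that paper has the product of one factor $\pi_{ip}$, with $i\in I^\bl_p$, for each nonempty block $I^\bl_p$, and of the factors $\frac1r\sum_c t_i^ct_j^{-c}$ for $i<j$ in a common block of $I^\bl$. This product fixes $\be_\bl$ and kills every other $\be_I$, so it equals $\be_\bl$.
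\end{obs}

\section{Cellularity of the algebra of braids and ties}

In this section $\A=\E$. What remains is to account for the reorderings in Proposition \ref{first}.

\subsection{The cellular basis for $\E$}

We first recall the cell datum of \cite[Section 6.2]{ER}. Fix a total order on partitions that compares sizes first and extends the dominance order on partitions of each size. A multipartition $\bl$ is \emph{increasing} if $\lambda^{(1)}\le\cdots\le\lambda^{(k)}$. In that case, let $\gamma(\bl)$ be the composition of $k$ given by the lengths of the maximal runs of equal components. The stabilizer of $\bl$ in $\Si_k$ is the Young subgroup $G_\bl:=\Si_{\gamma(\bl)}$.

\medskip
Let $\LL$ be the set of pairs $\Lambda=(\bl\mid\bmu)$, where $\bl$ is an increasing multipartition of $n$ and $\bmu$ is a multipartition with $\norm{\bmu}=\gamma(\bl)$. We write $(\bnu\mid\bka)>(\bl\mid\bmu)$ if either
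\begin{itemize}
\item[(a)] $\sigma\bnu\rhd\bl$ for some reordering $\sigma$, or
\item[(b)] $\bnu=\bl$ and $\bka\rhd\bmu$.
\end{itemize}
This relation is transitive. It is also irreflexive, since (a) raises the sum of the positions of the components in the total order. So $\LL$ is a poset.

\medskip
A standard multitableau is \emph{increasing} if its shape is increasing and its components of equal shape appear in the order of their least entries. Let $\inc(\bl)$ be the set of those of shape $\bl$. The set of standard $\Lambda$-tableaux is
\[
\std(\Lambda):=\{(\T\mid\bv)\ :\ \T\in\inc(\bl),\ \bv\in\std_0(\bmu)\}.
\]

For $\sigma\in G_\bl$, let $B_\sigma\in\Si_n$ map each block $I^\bl_p$ increasingly onto $I^\bl_{p\sigma}$, and put
\[
\BB_\sigma:=\be_\bl\,g_{B_\sigma}=[I^\bl,1,\sigma I^\bl],\qquad b_\bmu:=\sum_{\sigma\in\Si_\bmu}\BB_\sigma.
\]
By \eqref{sym} we have $\BB_\rho=[\sigma I^\bl,1,\sigma\rho I^\bl]$, so $\BB_\sigma\BB_\rho=\BB_{\sigma\rho}$. In particular, $\BB_\sigma$ is the product of the $\BB_{s_i}$ along a reduced expression for $\sigma$, which is how it is defined in \cite{ER}.

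\begin{defi}[\cite{ER}]
For $\es=(\s\mid\bu)$ and $\et=(\T\mid\bv)$ in $\std(\Lambda)$, set
\[
m_{\es\et}:=g_{d(\s)}^*\,\be_\bl\,\BB_{d(\bu)}^*\,x_\bl\,b_\bmu\,\BB_{d(\bv)}\,g_{d(\T)}.
\]
\end{defi}

We now rewrite these elements. Sorting the components by shape and then by least entry shows that every standard multitableau has exactly one increasing reordering. For increasing $\bl$, let $V_\bl$ be the free $S$-module on $\std(\bl)$. Since reorderings act freely,
\begin{equation}\label{free}
V_\bl\text{ is a free left }SG_\bl\text{-module with basis }\inc(\bl).
\end{equation}
Extend $m(\s,\T):=m_{\s\T}$ to a bilinear map $V_\bl\times V_\bl\to\E$. For $f,f'\in V_\bl$ and $z\in SG_\bl$, Proposition \ref{first}(1) gives
\begin{equation}\label{adj}
m(f,f')^*=m(f',f),\qquad m(zf,f')=m(f,z^*f').
\end{equation}
Recall from Theorem \ref{murphy} the cellular basis $\{z_{\bu\bv}\}$ for $SG_\bl$.

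\begin{lem}\label{identify}
We have $m_{\es\et}=m(\s,z_{\bu\bv}\T)$.
\end{lem}

\begin{proof}
Let $\sigma\in G_\bl$. For any $\T\in\std(\bl)$, increasing or not, \eqref{half}, \eqref{sym} and Proposition \ref{product} give
\[
\BB_\sigma\,\be_\bl g_{d(\T)}
=[I^\bl,1,\sigma I^\bl]\,[\sigma I^\bl,{}^\sigma T_{d(\T_0)},\sigma F(\T)]
=[I^\bl,T_{d((\sigma\T)_0)},F(\sigma\T)]
=\be_\bl\,g_{d(\sigma\T)}.
\]
The idempotent $\be_\bl$ commutes with $x_\bl$ and with each $\BB_\sigma$. So we may apply this formula to the right of $x_\bl$ in the definition of $m_{\es\et}$, and its image under $*$ to the left. We obtain
\[
m_{\es\et}=\sum_{\sigma\in\Si_\bmu}m\big(d(\bu)\s,\ \sigma d(\bv)\T\big),
\]
which is $m(\s,z_{\bu\bv}\T)$ by \eqref{adj}.
\end{proof}

For a partition $\alpha$ of $n$, say that a frame or a multipartition has \emph{type} $\alpha$ if the sizes of its blocks or components are a rearrangement of $\alpha$. Let $\be_\alpha$ be the sum of the $\be_I$ with $I\in\mathcal{F}$ of type $\alpha$. By Lemma \ref{idem}, the $\be_\alpha$ are orthogonal central idempotents with sum $1$. Thus $\E$ is the direct sum of the algebras $\Ea:=\be_\alpha\E$. We can now prove the main Theorem.

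\begin{teo}\label{thmE}
The elements $m_{\es\et}$, for $\Lambda=(\bl\mid\bmu)\in\LL$ and $\es,\et\in\std(\Lambda)$, form a cellular basis for $\E$ over $S$. Those with $\bl$ of type $\alpha$ form a cellular basis for $\Ea$.
\end{teo}

\begin{proof}
Take the increasing multitableaux as representatives in Proposition \ref{first}(2). By \eqref{free} we get $\E=\bigoplus_\bl M_\bl$, where $\bl$ is increasing and $M_\bl$ has basis
\[
\{m(\s,\sigma\T)\mid\s,\T\in\inc(\bl),\ \sigma\in G_\bl\}.
\]
For each pair $\s,\T$, replace the basis $\{\sigma\}$ of $SG_\bl$ by the basis $\{z_{\bu\bv}\}$. By Lemma \ref{identify}, the $m_{\es\et}$ with $\Lambda$ of the form $(\bl\mid\cdot\,)$ are then a basis for $M_\bl$. So the $m_{\es\et}$ form a basis for $\E$. By \eqref{adj},
\[
m_{\es\et}^*=m(z_{\bu\bv}\T,\s)=m(\T,z_{\bv\bu}\s)=m_{\et\es}.
\]

We turn to the multiplication rule. If $\bnu\rhd\bl$, then by Proposition \ref{first}(1) each $m_{\s'\T'}$ of shape $\bnu$ lies in $M_{\bnu'}$, where $\bnu'$ is the increasing reordering of $\bnu$. Hence $N_\bl\subseteq\E^{>\Lambda}$ by (a). Let $a\in\E$. By Proposition \ref{first}(3) and \eqref{free}, there are elements $c_{\T'}\in SG_\bl$, depending only on $\T$ and $a$, such that
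\[
m(f,\T)\,a\equiv\sum_{\T'\in\inc(\bl)}m(f,c_{\T'}\T')\pmod{\E^{>\Lambda}}\qquad\text{for all }f\in V_\bl.
\]
Taking $f=z_{\bv\bu}\s$ and using \eqref{adj} on both sides, we get
\[
m_{\es\et}\,a\equiv\sum_{\T'\in\inc(\bl)}m(\s,z_{\bu\bv}c_{\T'}\T')\pmod{\E^{>\Lambda}}.
\]
By Theorem \ref{murphy}, the product $z_{\bu\bv}c_{\T'}$ is $\sum_{\bv'\in\std_0(\bmu)}r_{\T'\bv'}z_{\bu\bv'}$, with $r_{\T'\bv'}\in S$ independent of $\bu$, plus a combination of Murphy elements of shapes $\bka\rhd\bmu$. By (b), the latter contribute elements of $\E^{>\Lambda}$. Therefore
\[
m_{\es\et}\,a\equiv\sum_{\et'=(\T'\mid\bv')\in\std(\Lambda)}r_{\T'\bv'}\,m_{\es\et'}\pmod{\E^{>\Lambda}},
\]
and the coefficients depend on neither $\s$ nor $\bu$. So the basis is cellular.

Finally, $m_{\es\et}\in\be_{F(\s)}\E\subseteq\Ea$ when $\bl$ has type $\alpha$. The basis is thus compatible with the decomposition $\E=\bigoplus_\alpha\Ea$, which gives the last statement.
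\end{proof}

Cellular bases are preserved by extension of scalars. Hence Theorem \ref{thmE} holds over every commutative ring with a chosen unit $q$, and Theorem \ref{thmY} holds over every commutative $R$-algebra.

\subsection{$\E$ as a sum of matrix algebras}

We close by reading off the structure theorem of \cite[Section 6.3]{ER} from the product formula. It was not used above.

\medskip
Let $\alpha$ be a partition of $n$ with $k$ parts, and let $G_\alpha\le\Si_k$ be its stabilizer. Let $\HH^{wr}_\alpha:=\HH_\alpha\rtimes G_\alpha$, with product $(h\sigma)(h'\rho)=h\,({}^\sigma h')\,\sigma\rho$. If the part $j$ occurs $k_j$ times in $\alpha$, then this is the tensor product of the wreath products $\HH_j\wr\Si_{k_j}$. Choose $\mathcal{F}$ so that its frames of type $\alpha$ satisfy $\norm{I}=\alpha$. Their number $b_n(\alpha)$ is the number of set partitions of $\mathbf{n}$ with block sizes $\alpha$, and we use them to index the matrix units $U_{IJ}$.

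\begin{teo}
There is an isomorphism of $S$-algebras
\[
\operatorname{Mat}_{b_n(\alpha)}(\HH^{wr}_\alpha)\longrightarrow\Ea,\qquad h\sigma\,U_{IJ}\longmapsto[I,h,\sigma J].
\]
\end{teo}

\begin{proof}
Each frame $J'$ with $\norm{J'}=\alpha$ is uniquely of the form $\sigma J$ with $\sigma\in G_\alpha$ and $J\in\mathcal{F}$. So the map is bijective by \eqref{sum}. For $I,J,K,L\in\mathcal{F}$ of type $\alpha$, Proposition \ref{product} shows that $[I,h,\sigma J]\,[K,h',\rho L]$ vanishes unless $K=J$. In that case it equals
\[
[I,h,\sigma J]\,[\sigma J,{}^\sigma h',\sigma\rho L]=[I,h\,({}^\sigma h'),\sigma\rho L],
\]
by \eqref{sym}. Hence the map is multiplicative.
\end{proof}

\end{document}
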